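\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\I{{\mathbb I}}
\newcommand\cN{{\mathcal N}}
\newcommand\eps{\varepsilon}
\newcommand\PE{{\rm \Psi E}}
\newcommand\Mfin{M_{\rm fin}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{example}
 {\par\medskip\noindent\refstepcounter{theorem}{\bf Example \thetheorem}\ }
 {\hfill$\square$\par\medskip}
\newenvironment{proof}[1][Proof]
 {\par\noindent{\bf #1.}\ }{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{\bf A Short Proof of Coburn's Lemma and of Finite Section Stability
for Random Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
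\maketitle

\begin{quote}\footnotesize
{\sc Abstract.} Consider tridiagonal matrices whose three diagonals take values
in compact sets $U,V,W\subset\C$. Chandler-Wilde and Lindner proved a Coburn
lemma for them: if one pseudoergodic matrix of this kind is Fredholm, then every
semi-infinite one is Fredholm and is injective or surjective. They deduced that
all semi-infinite pseudoergodic matrices have the same spectrum and that, if
these are invertible, all the finite matrices have uniformly bounded inverses.
Their proofs rest on the Fredholm criterion, the index formula and the stability
criterion from the theory of limit operators. We prove the same statements, on
every $\ell^p$ with $1\le p\le\infty$, without that theory. Fredholmness, the
Coburn alternative and the constancy of the index come from one count of
dimensions, made after deleting a row and a column from an invertible matrix.
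Finite matrices are handled by a doubling operation that cannot decrease the
norm of the inverse. Finally, an example shows that the sharp $\ell^2$ bound on
the inverses does not carry over to $\ell^\infty$, which answers a question of
Chandler-Wilde and Lindner.
\end{quote}

\section{Introduction and Main Results}
Fix nonempty compact sets $U,V,W\subset\C$. By a {\sl Jacobi matrix} we always
mean a tridiagonal matrix $J$, indexed by a finite or infinite interval
$\I\subset\Z$, that acts by
\begin{equation}\label{eq:J}
(Jx)_i\ =\ u_ix_{i-1}+v_ix_i+w_ix_{i+1},\qquad u_i\in U,\quad v_i\in V,\quad w_i\in W,
\end{equation}
where terms with an index outside $\I$ are omitted. For singletons $U,V,W$ we
get a Laurent operator if $\I=\Z$ and a Toeplitz operator if $\I=\N$. Random
entries give the stochastic Laurent and Toeplitz operators of \cite{TCE}.

By Coburn's lemma \cite{Coburn}, a Toeplitz operator that is Fredholm is
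injective or surjective. Chandler-Wilde and Lindner \cite{CL} found that
stochastic tridiagonal Toeplitz operators share this property, together with its
consequences for spectra and finite sections. The purpose of this paper is to
give a short and self-contained proof of their theorem and of those
consequences.

\medskip
{\bf Related work.} The bi-infinite theory is due to Davies \cite{Davies}.
Lindner and Roch \cite{LR} found the essential spectrum and the index in the
semi-infinite case. The paper \cite{CL} builds on \cite{LR} and on the study
\cite{CCL13} of the case $U=W=\{\pm1\}$, $V=\{0\}$. There are later Coburn
lemmas for periodic Jacobi matrices \cite{ABDLT} and for disordered chains of
resonators \cite{ATU}, and a finite section theorem for integer potentials
\cite{LU}. Both \cite{ATU} and \cite{LU} again use limit operators, and we know
of no earlier simplification of the proofs in \cite{CL}. Results of \cite{CL}
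are numbered as in its arXiv version; none of them is used in our proofs.

\medskip
{\bf Matrix notations.} Let $M$, $M_+$, $M_-$ and $\Mfin$ be the sets of Jacobi
matrices with $\I=\Z$, $\I=\N$, $\I=-\N$ and $\I$ finite, respectively. We
translate index sets freely. The matrices act on $\ell^p(\I)$, where
$p\in[1,\infty]$, and $q$ is the exponent conjugate to $p$. A {\sl section} of
$J$ is its principal submatrix on a subinterval. The {\sl mirror image} of
$J=(a_{ij})_{i,j\in\I}$ is $J^\flat:=(a_{-j,-i})_{i,j\in-\I}$. Each entry stays
on its diagonal, so $J^\flat$ is again a Jacobi matrix.

Suppose that the index set of $C$ ends at $-1$ and that of $D$ starts at $1$.
Their {\sl join} $C*D$ is the Jacobi matrix obtained by filling in row and
column $0$ with fixed elements $u\in U$, $v\in V$, $w\in W$. If $P$ deletes the
entry at $0$ from a vector, so that $P^\top$ inserts a zero there, then
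\begin{equation}\label{eq:cut}
P\,(C*D)\,P^\top\ =\ C\oplus D .
\end{equation}

Fix $m>0$ with $m\ge\max_{u\in U}|u|+\max_{w\in W}|w|$. Products of sequences
are taken entrywise. Entry $i$ of $J(\phi x)-\phi Jx$ is
$u_i(\phi_{i-1}-\phi_i)x_{i-1}+w_i(\phi_{i+1}-\phi_i)x_{i+1}$, whence
\begin{equation}\label{eq:comm}
\|J(\phi x)-\phi Jx\|_p\ \le\ m\,\|\delta x\|_p
\qquad\text{if}\quad|\phi_{j\pm1}-\phi_j|\le\delta_j\ \text{ for all } j .
\end{equation}

\medskip
{\bf Pseudoergodic operators.} Following \cite{Davies}, an infinite Jacobi
matrix is {\sl pseudoergodic} if each $F\in\Mfin$ is approximated arbitrarily
well by its sections of the same size as $F$. The pseudoergodic members of $M$
and $M_+$ form the sets $\PE$ and $\PE_+$. These are nonempty, as one sees by
joining the members of a countable dense subset of $\Mfin$. Independent entries,
drawn from three distributions with supports $U$, $V$ and $W$, almost surely
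give a pseudoergodic matrix.

\medskip
{\bf Fredholm operators and lower norms.} Write $\alpha_p(J)$ for the dimension
of the kernel of $J$ on $\ell^p$ and $\beta_p(J)$ for the codimension of its
range. If both are finite then $J$ is {\sl Fredholm}, with index
$\ind J=\alpha_p(J)-\beta_p(J)$. The essential spectrum $\spec_{\rm ess}J$
consists of the $\lambda$ for which $J-\lambda I$ is not Fredholm. The {\sl
lower norm} of $J$ is $\nu_p(J):=\inf\{\|Jx\|_p:\|x\|_p=1\}$.

We use the textbook facts that Fredholm operators have closed range and that
their products are Fredholm, with additive index. We also use duality. Up to a
reversal of the index set, one of the operators $J$ on $\ell^p$ and $J^\flat$ on
$\ell^q$ is the Banach space adjoint of the other. Therefore:
\begin{itemize}
\item[(D1)] If $J$ is Fredholm on $\ell^p$ then $\beta_p(J)=\alpha_q(J^\flat)$.
\item[(D2)] $J$ is invertible on $\ell^p$ iff $\nu_p(J)$ and $\nu_q(J^\flat)$ are
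positive, and then both equal $1/\|J^{-1}\|_p$.
\end{itemize}

{\bf Finite sections.} For $A\in M$ choose integers $l_n\to-\infty$ and
$r_n\to\infty$; for $A\in M_+$ take $l_n=1$ instead. Let $P_n$ be multiplication
by the indicator function of $[l_n,r_n]$, and let $A_n$ be the section of $A$ on
this interval. The {\sl finite section method} (FSM) {\sl applies} to $A$ on
$\ell^p$ if $A$ and all but finitely many $A_n$ are invertible and
$A_n^{-1}P_nb\to A^{-1}b$ for every $b\in\ell^p$. Convergence is in norm if
$p<\infty$, and is bounded and entrywise if $p=\infty$.

\medskip
{\bf Main results.} Call $(U,V,W)$ {\sl compatible} if some operator in
$\PE\cup\PE_+$ is Fredholm on some $\ell^p$. We prove the following results of
\cite{CL}, for all $p\in[1,\infty]$ and with no further condition on $U,V,W$.
\begin{itemize}
\item For a compatible triple, all operators in $M_+$ are Fredholm, each is
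injective or surjective, and they have a common index $\kappa\in\{-1,0,1\}$.
This is the main theorem, Theorem \ref{thm:coburn}; see \cite[Theorem 2.2,
Corollaries 2.3 and 2.4]{CL}.
\item All operators in $\PE_+$ have the same spectrum, which is the spectrum of
the operators in $\PE$ together with an explicit set. This is Theorem
\ref{thm:gap}; see \cite[Corollary 2.5, Theorem 2.7]{CL}.
\item If one operator in $\PE_+$ is invertible, then all Jacobi matrices, of
every size, have uniformly bounded inverses, and the FSM applies. The converses
also hold. These are Theorems \ref{thm:bound} and \ref{thm:fsm}; see
\cite[Theorems 3.1 and 3.3, Proposition 4.10]{CL}.
\end{itemize}
Section \ref{sec:norms} derives the formula of \cite{CL} for the $\ell^2$
pseudospectra and answers a question raised there. We do not revisit the other
norm comparisons and convergence results of \cite[Section 4]{CL}.

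\medskip
{\bf Main techniques.} The idea of joining a semi-infinite matrix to a mirror
image is taken from \cite{CL}. There it serves to glue a null vector to a null
vector of the transpose, and to glue approximate null vectors, as in our Lemma
\ref{lem:join}. That step is already short, but it is combined with three
general theorems on band-dominated operators. Fredholmness comes from the limit
operator criterion \cite{RRS}. The common index comes from the formula of
Rabinovich, Roch and Roe \cite{RRR}, originally proved by $K$-theory.
Convergence of the FSM and the uniform bounds for general $p$ come from the
limit operator criterion for stability \cite{RRS,LR}. Independence of $p$ is
quoted as well.

Two observations let us do without all of these. First, we count both the kernel
and the cokernel in \eqref{eq:cut}, for two {\em unrelated} halves. The
resulting relation \eqref{eq:count} contains the whole of the main theorem.
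Second, passing from a finite matrix $F$ to $F*F$ cannot increase the lower
norm, so an estimate whose error vanishes for large matrices holds for all
matrices without error. This replaces the periodic glueing construction of
\cite{CL} and its case distinctions.

The individual tools are familiar. The count combines the simplest case of the
nullity theorem \cite{Gustafson,Kulkarni} with the elementary fact that the
indices of the two halves of an invertible band matrix sum to zero. We use
exponential weights as in Combes and Thomas \cite{CT}, and slowly varying
cut-offs as in \cite{LS,CCL24}. Doubling to remove an error term is in the
spirit of the tensor power trick. Beyond basic functional analysis we quote only
the index of a tridiagonal Toeplitz operator, and only to identify the explicit
set in Theorem \ref{thm:gap}.

\section{Coburn's Lemma and the Spectra of Pseudoergodic Operators}
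We begin with direct proofs of the known facts about bi-infinite matrices that
we need \cite{Davies,LR}. The first lemma takes care of every change of
exponent. Put $K(N):=2N(1+4mN)$.

\begin{lemma}\label{lem:p}
Let $J$ be a Jacobi matrix. Suppose that, for some $p$ and some $N>0$, we have
$\|x\|_p\le N\|Jx\|_p$ for all finitely supported $x$. Then
\[
\|x\|_r\ \le\ K(N)\,\|Jx\|_r\qquad\text{for all } r\in[1,\infty]
\text{ and all bounded } x .
\]
\end{lemma}
\begin{proof}
Fix $k\in\I$ and put $h:=1/(2mN)$ and $\phi_j:=(1+h)^{-|j-k|}$. The hypothesis
extends by continuity to $\phi x\in\ell^1$, and \eqref{eq:comm} with
$\delta=h\phi$ gives $\|\phi x\|_p\le N\|\phi Jx\|_p+\frac12\|\phi x\|_p$. Hence
\[
|x_k|\ \le\ \|\phi x\|_p\ \le\ 2N\|\phi Jx\|_1\ =\
2N\sum_{j\in\I}(1+h)^{-|j-k|}\,|(Jx)_j| .
\]
The right-hand side is a convolution with a sequence of sum $2N(1+2/h)=K(N)$, so
Young's inequality finishes the proof.
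\end{proof}

\begin{proposition}\label{prop:line}
Let $(U,V,W)$ be compatible. Then, for every $r\in[1,\infty]$, all $B\in M$ are
invertible on $\ell^r$, and $\cN_r:=\sup_{B\in M}\|B^{-1}\|_r<\infty$. Moreover,
each matrix in $M_+\cup M_-$ has the same kernel on all the spaces $\ell^r$.
\end{proposition}
\begin{proof}
Let $A\in\PE\cup\PE_+$ be Fredholm on $\ell^p$, and let $Y_k\subset\ell^p$
consist of the vectors vanishing on $[-k,k]$. The finite-dimensional spaces
$Y_k\cap\ker A$ decrease and have trivial intersection, so one of them is
trivial. For this $k$ the operator $A|_{Y_k}$ is injective and Fredholm, so that
$\|y\|_p\le N\|Ay\|_p$ on $Y_k$ for some $N>0$.

Let $B\in M$, let $x$ be finitely supported, and let $F$ be a finite section of
$B$ that covers the support of $x$ and its neighbours. Then $A$ has sections
arbitrarily close to $F$ that avoid $[-k,k]$: apply pseudoergodicity to a matrix
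containing two copies of $F$ with $2k+1$ rows between them. Translating $x$ to
these sections gives $\|x\|_p\le N\|Bx\|_p$. By Lemma \ref{lem:p},
$\nu_r(B)\ge1/K(N)$ for all $r$ and all $B\in M$. Since $B^\flat\in M$, the
first claim follows from (D2).

Finally, let $x$ be a bounded null vector of a matrix in $M_+\cup M_-$. Extend
the matrix to some $B\in M$, and extend $x$ by zero. Then $Bx$ vanishes outside
$\{0\}$, so $x\in\ell^1$ by Lemma \ref{lem:p}.
\end{proof}

Here is the main theorem.

\begin{theorem}\label{thm:coburn}
Let $(U,V,W)$ be compatible. Then every $D\in M_+$ is Fredholm on every
$\ell^p$. The pair $(\alpha_p(D),\beta_p(D))$ depends on neither $D$ nor $p$,
and it is one of $(0,0)$, $(1,0)$, $(0,1)$.
\end{theorem}
\begin{proof}
Let $C,D\in M_+$. The join $B:=C^\flat*D$ lies in $M$, so it is invertible. As
$P$ and $P^\top$ have indices $1$ and $-1$, the operator
$C^\flat\oplus D=PBP^\top$ is Fredholm of index $0$. In particular, $C^\flat$
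and $D$ are Fredholm. The kernel of $PBP^\top$ has dimension at most one,
because $BP^\top$ maps it injectively into $\ker P$.

By Proposition \ref{prop:line} and (D1), we may drop the subscript $p$, and
mirroring interchanges $\alpha$ and $\beta$. What we have shown about
$C^\flat\oplus D$ therefore reads
\begin{equation}\label{eq:count}
\beta(C)+\alpha(D)\ =\ \alpha(C)+\beta(D)\ \le\ 1 .
\end{equation}
The equality says that $\ind C=\ind D$. The inequality, for $C=D$, leaves only
the three pairs listed, and these are distinguished by the index.
\end{proof}

We write $\kappa$ for the common index. In \cite{CL}, compatibility is defined
by any of six conditions: one operator in $\PE$ is Fredholm, or is invertible;
all operators in $M$ are Fredholm, or are invertible; one operator in $\PE_+$ is
Fredholm; all operators in $M_+$ are Fredholm. Each of them trivially implies
ours, and we have just deduced all six from ours. So the definitions agree.

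Subtracting $\lambda I$ from a Jacobi matrix replaces $V$ by $V-\lambda$ and
preserves pseudoergodicity. Let $\Sigma$ be the set of all $\lambda\in\C$ for
which $(U,V-\lambda,W)$ is not compatible. Then, on every $\ell^p$,
\[
\spec A\ =\ \spec_{\rm ess}A\ =\ \spec_{\rm ess}A_+\ =\ \Sigma,
\qquad A\in\PE,\quad A_+\in\PE_+ .
\]

To describe $\spec A_+$, consider the oriented ellipses
\[
E(u,v,w):\quad t\mapsto ue^{it}+v+we^{-it},\quad 0\le t\le2\pi,
\qquad (u,v,w)\in U\times V\times W .
\]
They run clockwise if $|w|>|u|$, run counter-clockwise if $|w|<|u|$, and are
degenerate otherwise. Let $T_+\in M_+$ have the constant diagonals $u,v,w$. It
is classical \cite[Chapter 1]{BG} that $T_+-\lambda I$ is Fredholm iff
$\lambda\notin E(u,v,w)$, and that its index is then minus the winding number of
$E(u,v,w)$ about $\lambda$.

Let $E_\cup$ be the union of the convex hulls of these ellipses, and let
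$E_\cap$ be the intersection of the open regions they enclose. Put
$E_{\pm1}:=E_\cap$ if all the ellipses run clockwise or all run
counter-clockwise, and $E_{\pm1}:=\varnothing$ otherwise.

\begin{theorem}\label{thm:gap}
For every $A_+\in\PE_+$, every $p$ and every set $G$ with
$E_{\pm1}\subset G\subset E_\cup$,
\[
\spec A_+\ =\ \bigcup_{D\in M_+}\spec D\ =\ \Sigma\cup G\ =:\ \Sigma_+ .
\]
For $\lambda\in\Sigma_+\setminus\Sigma$, the index of $A_+-\lambda I$ is $1$ if
the ellipses run clockwise and $-1$ if they run counter-clockwise.
\end{theorem}
\begin{proof}
All three sets contain $\Sigma$. If $\lambda\notin\Sigma$ then, by Theorem
\ref{thm:coburn}, the operators $D-\lambda I$ with $D\in M_+$ are Fredholm with
a common index $k$. So $\lambda$ lies on none of the ellipses, and each of them
winds $-k$ times about it. If $k=0$ then all $D-\lambda I$ are invertible and
$\lambda\notin E_\cup$. If $k\ne0$ then none is invertible and
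$\lambda\in E_{\pm1}$.
\end{proof}

\section{Stability of the Finite Section Method}
Everything in the case $\kappa=0$ follows from one estimate.

\begin{theorem}\label{thm:bound}
Let $(U,V,W)$ be compatible with $\kappa=0$. Then every Jacobi matrix $J$,
finite or infinite, is invertible on every $\ell^p$, and
\[
\|J^{-1}\|_2\ \le\ \cN_2,\qquad \|J^{-1}\|_p\ \le\ K(\cN_2)\quad(1\le p\le\infty).
\]
\end{theorem}

The proof uses two inequalities for lower norms, which hold for any $U,V,W$. The
first is the argument of \cite[Proposition 4.5]{CL}, stated so as to include
finite matrices.

\begin{lemma}\label{lem:join}
Every join satisfies $\nu_p(C*D)\le\max(\nu_p(C),\nu_p(D))$.
\end{lemma}
\begin{proof}
Let $s$ exceed the maximum, and take $y,x\ne0$ with $\|Cy\|_p\le s\|y\|_p$ and
$\|Dx\|_p\le s\|x\|_p$. Choose $(a,b)\ne(0,0)$ with $auy_{-1}+bwx_1=0$. Then
$C*D$ maps $z:=(ay,0,bx)\ne0$ to $(aCy,0,bDx)$, whose norm is at most
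$s\|z\|_p$.
\end{proof}

\begin{lemma}\label{lem:double}
If $\nu_p(D)\ge\sigma\ge0$ for all $D\in M_+\cup M_-$, then $\nu_p(F)\ge\sigma$
for all $F\in\Mfin$.
\end{lemma}
\begin{proof}
Let $F$ be indexed by $1,\dots,n$, at first with $n\ge2$. If $y_n=0$ then
$\|Fy\|_p\ge\sigma\|y\|_p$, as we see by extending $F$ to a matrix in $M_+$ and
$y$ by zero. Extending to the left gives the same bound if $y_1=0$. Put
\[
(\phi_j,\psi_j):=\gamma\Big(\frac{j-1}{n-1}\Big),\qquad\text{where}\quad
\gamma(t):=\frac{(1-t,\,t)}{\|(1-t,\,t)\|_p}.
\]
Then $\phi_n=\psi_1=0$, and $x\mapsto(\phi x,\psi x)$ is an isometry
$\C^n\to\C^{2n}$ in the $p$-norm. Since $\gamma$ is uniformly continuous on
$[0,1]$, consecutive entries of $\phi$, and of $\psi$, differ by at most some
$\eps_n$ with $\eps_n\to0$. By \eqref{eq:comm},
\[
\sigma\|x\|_p\ \le\ \|(F(\phi x),F(\psi x))\|_p\ \le\
\|(\phi Fx,\psi Fx)\|_p+2m\eps_n\|x\|_p .
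\]
The first term on the right is $\|Fx\|_p$, so $\nu_p(F)\ge\sigma-2m\eps_n$.

Now let $F_0\in\Mfin$ be arbitrary and put $F_{k+1}:=F_k*F_k$. The sizes $n_k$
of these matrices tend to infinity, and Lemma \ref{lem:join} gives
$\nu_p(F_0)\ge\nu_p(F_k)\ge\sigma-2m\eps_{n_k}$ for $k\ge1$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The infinite matrices are invertible by Proposition \ref{prop:line}, Theorem
\ref{thm:coburn} and (D2). For $D\in M_+$, (D2) and Lemma \ref{lem:join} give
\[
\nu_2(D)\ =\ \nu_2(D^\flat)\ \ge\ \nu_2(D^\flat*D)\ \ge\ 1/\cN_2 .
\]
By Lemma \ref{lem:double} the finite matrices obey the same bound, so they too
are invertible. Lemma \ref{lem:p} transfers the estimate to every $p$.
\end{proof}

\begin{theorem}\label{thm:fsm}
For any $p\in[1,\infty]$ and any choice of cut-off sequences, the following are
equivalent:
\begin{itemize}\itemsep0mm
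\item[(a)] some operator in $\PE_+$ is invertible, that is, $0\notin\Sigma_+$;
\item[(b)] the triple is compatible and $\kappa=0$;
\item[(c)] all Jacobi matrices are invertible, with uniformly bounded inverses;
\item[(d)] all matrices in $\Mfin$ are invertible, with uniformly bounded inverses;
\item[(e)] the FSM applies to every operator in $M\cup M_+$;
\item[(f)] the FSM applies to some operator in $\PE\cup\PE_+$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems \ref{thm:coburn} and \ref{thm:bound} give
(a)$\Rightarrow$(b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(d) and
(e)$\Rightarrow$(f) are trivial.

(d)$\Rightarrow$(a). On a finitely supported vector, a Jacobi matrix acts like
one of its finite sections. So Lemma \ref{lem:p} applies to $A_+\in\PE_+$ and to
$A_+^\flat$, and $A_+$ is invertible by (D2).

(c)$\Rightarrow$(e). Let $x=A^{-1}b$ and $x^{(n)}=A_n^{-1}P_nb$. If $p<\infty$
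then
\[
x^{(n)}-P_nx\ =\ A_n^{-1}P_nA(x-P_nx)\ \to\ 0 .
\]
If $p=\infty$ then $(x^{(n)})$ is bounded, and each of its entrywise limit
points solves $Ay=b$ and hence equals $x$.

(f)$\Rightarrow$(b). The operator $A$ in (f) is invertible, so the triple is
compatible, and we are done if $A\in\PE_+$. If $A\in\PE$, the Banach--Steinhaus
theorem gives $\|A_n^{-1}\|_p\le N$ for some $N$ and all large $n$. By
compactness, along a subsequence the upper left corners of the $A_n$ converge
entrywise to some $D\in M_+$, and the lower right corners converge to some
$C\in M_-$. Both limits satisfy the hypothesis of Lemma \ref{lem:p}, so both are
injective. Thus $\alpha(D)=0=\beta(C^\flat)$, and $\kappa=0$ by Theorem
\ref{thm:coburn}.
\end{proof}

When $\kappa=\pm1$, the FSM can be rescued by shifting the equations by one row
\cite{LR,CL}. This too is a quick consequence of Theorem \ref{thm:coburn}. Let
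$e_k$ be the unit vectors and let $S$ be the forward shift, $(Sx)_i=x_{i-1}$.

\begin{corollary}
Let $(U,V,W)$ be compatible with $\kappa=\pm1$, and let $B\in M$. Every finite
section of $L:=S^\kappa B$ has an inverse of norm at most $\|B^{-1}\|_p$, and
the FSM applies to $L$.
\end{corollary}
\begin{proof}
Let $\kappa=1$. For each $k$, the section of $B$ on $\{k+1,k+2,\dots\}$ has a
null vector $x\ne0$. After extension of $x$ by zero, $Bx$ is a nonzero multiple
of $e_k$. So $L^{-1}e_{k+1}=B^{-1}e_k$ is supported in $\{k+1,k+2,\dots\}$. Thus
$L$ and $L^{-1}$ are both lower triangular, and their finite sections are
inverse to each other. Convergence follows as in (c)$\Rightarrow$(e). If
$\kappa=-1$ then the sections on $\{\dots,k-2,k-1\}$ have null vectors, and $L$
and $L^{-1}$ are upper triangular.
\end{proof}

\section{Norms of Inverses and Pseudospectra}\label{sec:norms}
The short proofs lose nothing in the constants. Let $\cN_{+,p}$ and
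$\cN_{{\rm fin},p}$ be the suprema of $\|J^{-1}\|_p$ over $M_+$ and $\Mfin$,
with $\|J^{-1}\|_p:=\infty$ if $J$ is not invertible. For $\eps>0$ put
$\spec_\eps J:=\{\lambda\in\C:\|(J-\lambda I)^{-1}\|_2>1/\eps\}$. The following
identities are from \cite[Proposition 4.10, Corollary 4.14]{CL}.

\begin{corollary}
Let $A\in\PE$ and $A_+\in\PE_+$.

{\bf a)} If $A_+$ is invertible then
$\cN_{{\rm fin},p}=\max(\cN_{+,p},\cN_{+,q})$ for all $p$, and
\[
\|A^{-1}\|_2\ =\ \|A_+^{-1}\|_2\ =\ \cN_{{\rm fin},2}\ =\ \cN_2 .
\]

{\bf b)} For all $\eps>0$, and with $G$ as in Theorem \ref{thm:gap},
\[
\spec_\eps A_+\ =\ G\cup\spec_\eps A\ =\ \bigcup_{F\in\Mfin}\spec_\eps F .
\]
\end{corollary}
\begin{proof}
a) Lemma \ref{lem:double} and (D2) give ``$\le$'' in the first identity.
Convergence of the FSM gives $\|J^{-1}\|_p\le\cN_{{\rm fin},p}$ for all
$J\in M\cup M_+$ and all $p$. Since $\cN_{{\rm fin},p}=\cN_{{\rm fin},q}$ by
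(D2), ``$\ge$'' follows. Now let $J$ be $A$ or $A_+$. Translating finitely
supported vectors, as in Proposition \ref{prop:line}, shows that
$\nu_2(J)\le\nu_2(B)$ for all $B\in M$. With Theorem \ref{thm:bound} we get
$\cN_2\le\|J^{-1}\|_2\le\cN_{{\rm fin},2}\le\cN_2$.

b) All three sets contain $\Sigma_+$, by Theorems \ref{thm:gap} and
\ref{thm:fsm}. Outside $\Sigma_+$ they agree by a), applied to
$(U,V-\lambda,W)$.
\end{proof}

In the proof of Theorem \ref{thm:bound} we chose $p=2$ so that $D$ and $D^\flat$
would have equal lower norms. Chandler-Wilde and Lindner call $p$ {\sl
favourable} if $\|A_+^{-1}\|_p=\cN_{+,p}=\cN_p$ for all $A_+\in\PE_+$. After
\cite[Proposition 4.6]{CL} they leave open whether every $p$ is favourable for
every triple. The answer is no, even for singletons.

\begin{example}
Let $U=\{4\}$, $V=\{5\}$ and $W=\{-6\}$. The only element of $M$ is
$A=(4I-3S^{-1})(2I+S)$. Multiplying two Neumann series gives
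\[
A^{-1}\ =\ \frac1{11}\Big(\sum_{j\ge0}\big(\tfrac34\big)^jS^{-j}
+\sum_{j\ge1}\big(-\tfrac12\big)^jS^j\Big),
\qquad\text{so}\qquad \cN_\infty=\frac5{11}.
\]
The only element of $M_+=\PE_+$ is $A_+=(4I-3S_+^\top)(2I+S_+)$, where $S_+$ is
the forward shift on $\N$. Again both factors are invertible, and the first row
of $A_+^{-1}$ is $\frac18\big(1,\frac34,(\frac34)^2,\dots\big)$. Hence
$\|A_+^{-1}\|_\infty\ge\frac12>\cN_\infty$, and $p=\infty$ is not favourable.
\end{example}

\end{document}
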